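\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\comp}{\operatorname{comp}}
\newcommand{\cl}[1]{[#1]}

\begin{document}

\title{When Can SCL(FOL) Simulate Superposition?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
SCL(FOL) is known to simulate the model-driven strategy of superposition on ground clauses without equality. We study how far this simulation extends. It lifts to non-ground clauses with no change to the rules of SCL. It extends to all non-ground superposition derivations, under any ordering, selection function and strategy, once two fixed satisfiable clauses over fresh symbols are added to the input. At most two conflicts per inference are then needed. Without the addition the general statement is false. There are ground clause sets with polynomial superposition refutations, deriving only non-redundant clauses, on which every regular SCL run needs exponentially many conflicts.
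\end{abstract}

\section{Introduction}

In the absence of equality, superposition~\cite{BG94} and SCL~\cite{FW19,BSW23} both derive clauses by resolution and factoring. Superposition controls these inferences by an ordering and a selection function. SCL builds a ground trail and resolves when the trail falsifies a clause instance. Bromberger, Jain and Weidenbach~\cite{BJW23} connected the two calculi. On ground clauses and without selection, regular SCL simulates the strategy SUP-MO, which always works on the minimal clause that is false in the candidate model. This was later strengthened to a mechanically verified bisimulation, again for ground clauses~\cite{Des24,BDW25}. In~\cite{BJW23} the non-ground case is left open and is expected to need an additional SCL rule.

One would like to know whether SCL simulates \emph{every} superposition refutation with polynomial overhead, or at least every refutation that derives only non-redundant clauses. We prove the following.
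\begin{description}
\item[(i)] The model-driven simulation lifts to non-ground clauses, with the rules and the input unchanged (Thm.~\ref{thm:lift}). As in~\cite{BJW23}, consecutive inferences on one atom are merged.
\item[(ii)] Regular SCL simulates unrestricted first-order resolution, and hence every superposition derivation, with a linear number of conflicts, if it may restart and use fresh constants. The unchanged rules achieve the same if two fixed clauses are added to the input (Thm.~\ref{thm:all}).
\item[(iii)] With unchanged rules and input the answer is no, already for ground clauses, no selection and non-redundant inferences. The gap is exponential (Thm.~\ref{thm:lower}).
\end{description}

For an example of (ii), take the clauses $\neg P(x)\lor Q(f(x))$ and $\neg Q(y)\lor R(y)$ with $\neg Q(y)$ selected. Superposition derives $\neg P(x)\lor R(f(x))$. With a fresh constant $c$, SCL can decide $P(c)$ and $\neg R(f(c))$, propagate $Q(f(c))$, and learn the same clause from the resulting conflict. However, the decision $P(c)$ stays on the trail, and such leftovers can be harmful. Consider the propositional clauses $P\lor Q$, $P\lor\neg Q$ and $P\lor\neg R$. While a decision $R$ is on the trail, the resolvent $P$ of the first two clauses cannot be learned, because $\neg P$ would falsify the third clause at once. For (iii) we build clause sets in which every decision obstructs learning in this way.

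Deciding the negation of a resolvent in order to learn it is the idea behind the simulation of propositional resolution by CDCL with restarts~\cite{PD11,AFT11}. Beame and Sabharwal~\cite{BS14} replace restarts by added clauses, and our two clauses are a first-order version of their idea. The closest work to (ii) is by Briefs and Weidenbach~\cite{BW26}, whose calculus ICLF simulates resolution. ICLF has a restart rule and lets the strategy choose the ground instances in which conflicts are sought, whereas a regular SCL run must react to every false instance. Concerning (iii), exponential separations of clause learning from resolution are known for restricted decision heuristics~\cite{MPR22,Vin20}, and the role of restarts is studied in~\cite{BHJ08,LFVPG20}. Our lower bound allows arbitrary decisions, propagations and choices of conflict. It uses several standard tools: pebbling clauses~\cite{BIW04}, Cook's argument for pyramids~\cite{Coo74}, parity substitution with random restrictions~\cite{Ben09}, and a halving argument as in~\cite{PI00}.

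Sec.~\ref{sec:prelim} recalls the calculi. Sec.~\ref{sec:sim} contains the simulations and Sec.~\ref{sec:lower} the lower bound. We close with open questions. The proofs are collected in the appendix.

\section{Preliminaries}\label{sec:prelim}

We work in first-order logic without equality. Clauses are multisets of literals, and $\comp(L)$ is the complement of $L$. Input clause sets are finite and do not contain the empty clause $\bot$. A \emph{tautology} is a clause with two complementary literals. A clause $C$ \emph{subsumes} $D$ if, for some $\sigma$, every literal of $C\sigma$ occurs in $D$. A \emph{closure} $C\cdot\sigma$ is a clause with a grounding substitution.

A well-founded total ordering $\prec$ on ground atoms is extended to literals by $A\prec\neg A\prec B$ for $A\prec B$, and to clauses by the multiset extension. A ground clause $C$ is \emph{redundant} in a ground set $N$ if it follows from the clauses $D\in N$ with $D\preceq C$.

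\paragraph{The SCL(FOL) Calculus:}
We use the rules of~\cite{BSW23,BJW23}. A state consists of a trail $\Gamma$ of ground literals, the input $N$, the learned clauses $U$, and a status, which is $\top$ or a closure $D\cdot\sigma$. We call the clauses of $N\cup U$ \emph{known}. A ground clause is false in a set or sequence of literals if the complements of all its literals occur there. Initially $\Gamma$ and $U$ are empty and the status is $\top$. The first three rules apply with status $\top$, the others with status $D\cdot\sigma$.
\begin{description}
\item[Propagate] If $C\lor L_1\lor\dots\lor L_r$ is known, $C\tau$ is false in $\Gamma$, and $L_1\tau=\dots=L_r\tau$ is ground and undefined, append this literal. Its \emph{reason} is $(C\lor L_1)\delta\cdot\tau$, where $\delta$ is the mgu of $L_1,\dots,L_r$.
\item[Decide] Append an undefined ground literal whose atom is an instance of an atom of a known clause.
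\item[Conflict] If $C$ is known and $C\tau$ is false in $\Gamma$, set the status to $C\cdot\tau$.
\item[Skip] Remove the last literal of $\Gamma$ if its complement is not in $D\sigma$.
\item[Factorize] Merge, by their mgu, two literals of $D$ that are equal under $\sigma$.
\item[Resolve] If the last literal of $\Gamma$ is propagated and equals $\comp(L\sigma)$ with $L\in D$, resolve $D$ on $L$ with a renamed copy of its reason.
\item[Backtrack] If the last literal of $\Gamma$ is a decision whose complement occurs exactly once in $D\sigma$, add $D$ to $U$, cut $\Gamma$ back to its longest prefix in which no ground instance of $D$ is false, and set the status to $\top$.
\end{description}
A run is \emph{regular} if Conflict has precedence over all other rules and no Decide step enables Conflict. It \emph{refutes} $N$ if the status becomes $\bot$. The \emph{conflicts} of a run are its applications of Conflict.

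The calculus also has a bound $\beta$ on the atoms of the trail. In Sec.~\ref{sec:sim} we take $\beta$ above the finitely many atoms used, as in~\cite{BJW23}. The lower bound holds for every $\beta$. The rule \emph{Restart}, which empties the trail of a state with status $\top$, is not part of the calculus, and we say so whenever we add it.

\paragraph{The Superposition Calculus:}
A \emph{resolution derivation} from $N$ is a sequence of clauses, each of which belongs to $N$, is subsumed by an earlier clause, or is obtained by a \emph{resolution step}. Such a step derives $(C\lor D)\mu$ from variable-disjoint copies of earlier clauses $C\lor A$ and $D\lor\neg B$, where $\mu$ is the mgu of $A$ and $B$.

Without equality, superposition~\cite{BG94} has two inference rules. Superposition Left is a resolution step with $A\mu$ strictly maximal and $\neg B\mu$ maximal or selected. Factoring merges maximal positive literals. As usual, duplicate literals may be deleted. A factor is subsumed by its premise in the above sense. So every superposition derivation is a resolution derivation, even if it uses condensation or subsumption resolution.

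\section{SCL Simulates Non-Ground Superposition}\label{sec:sim}

We first lift the model-driven strategy. For a clause set $N$, define the Herbrand model $I(N)$ by recursion on $\prec$. An atom $B$ belongs to $I(N)$ iff some ground instance of a clause of $N$ consists of one or more copies of $B$ and of literals that have atoms below $B$ and are false in $I(N)$. Such an instance \emph{produces} $B$. A false instance with maximal atom $B$ must contain $\neg B$, since otherwise it would produce $B$.

\begin{definition}[Model-Driven Step]\label{def:md}
Let $\bot\notin N$, and let $B$ be the least atom that is the maximal atom of a ground instance false in $I(N)$. Choose closures $C\cdot\sigma$ and $D\cdot\tau$ with $C,D\in N$ such that $C\sigma$ is such an instance and $D\tau$ produces $B$. Let $D'$ arise from $D$ by merging all literals that $\tau$ maps to $B$. Starting from $C\cdot\sigma$, apply in any order
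\begin{description}
\item[(1)] resolution with a copy of $D'$ on a literal whose ground instance is $\neg B$, and
\item[(2)] merging of two literals with the same ground instance,
\end{description}
until the ground instance is empty, or no longer contains $\neg B$ and has a strictly maximal literal. The resulting clause is added to $N$.
\end{definition}

On ground clauses this covers SUP-MO up to duplicate literals. Factoring steps and repeated steps on one atom are merged, as they are in the simulation of~\cite{BJW23}. On non-ground clauses there may be infinitely many atoms below $B$. The simulation therefore puts only a small, precomputed set of atoms on the trail.

\begin{theorem}[Lifting the Model-Driven Simulation]\label{thm:lift}
Let $R_1,\dots,R_s$ be the results of consecutive model-driven steps from $N$. Let $\lambda$ bound the number of literals in these clauses and in those of $N$. There is a regular SCL run from $N$ with $s$ conflicts, whose $i$-th conflict analysis derives $R_i$, up to renaming, by the same inferences. The run has $O(s^2\lambda)$ further rule applications.
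\end{theorem}

Theorem~\ref{thm:lift} does not cover selection or other strategies, and the intermediate clauses of a step are not kept. To remove all these restrictions, SCL needs a way to clear its trail and a supply of terms that behave like variables. We treat two variants.
\begin{description}
\item[(a)] Restart is available and the signature is extended by new constants, which we call the \emph{fresh terms}.
\item[(b)] The rules are unchanged and the input is $N\cup N_T$, where
\[N_T=\{\,T(e),\quad\neg T(x)\lor T(g(x))\,\}\]
and $T,g,e$ do not occur in $N$. The \emph{fresh terms} are $e,g(e),g^2(e),\dots$
\end{description}
The set $N_T$ does not depend on $N$, and $N\cup N_T$ is satisfiable iff $N$ is.

\begin{definition}[SCL Resolution Strategy: SCL-RES]\label{def:res}
The strategy goes through the resolution steps of a given derivation in order. It passes over a step whose resolvent is a tautology or is subsumed by a known clause. For any other step, let $R$ be the resolvent and $A$ the unified atom resolved upon. Let $\theta$ map the variables of $R\lor A$ to distinct fresh terms. The strategy then performs a \emph{round}, say the $j$-th.
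\begin{description}
\item[(1)] In variant (b), decide $\neg T(g^j(e))$.
\item[(2)] Decide the complements of the literals of $R\theta$.
\item[(3)] Propagate $A\theta$ and apply Conflict.
\item[(4)] Factorize exhaustively, Resolve, and Factorize exhaustively. Stop if the result is $\bot$. Otherwise Skip until Backtrack applies, and apply it.
\item[(5)] In variant (a), apply Restart. In variant (b), propagate $T(g^{j-1}(e))$, apply Conflict to $\neg T(x)\lor T(g(x))$, Resolve, Skip back to the first decision, and Backtrack.
\end{description}
\end{definition}

In variant (b), step (1) prepares a conflict at the bottom of the trail. SCL may postpone this conflict because propagation need not be exhaustive. Step (5) triggers it and thereby empties the trail.

\begin{theorem}[SCL-RES Simulates Resolution]\label{thm:all}
Let $\pi$ be a resolution derivation from $N$ with $s$ resolution steps. Let $\lambda$ bound the number of literals in the clauses of $N$ and $\pi$. Then SCL-RES yields a regular run with $O(s\lambda)$ rule applications, and with at most $s$ conflicts in variant (a) and $2s$ in variant (b). The run refutes its input, or it ends in a state where every non-tautological clause of $\pi$ is subsumed by a known clause. In particular, it is a refutation whenever $\pi$ is one.
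\end{theorem}

Conversely, every SCL run yields a resolution derivation with one resolution step per application of Resolve. So both variants are polynomially equivalent to unrestricted resolution, measured in inferences and clause length.

\section{SCL Cannot Simulate All Superposition Refutations}\label{sec:lower}

We now show that Thm.~\ref{thm:all} fails if neither Restart nor $N_T$ is available.

\begin{theorem}[Exponential Separation]\label{thm:lower}
There are ground clause sets $N_h$, $h\geq1$, of size polynomial in $h$ such that
\begin{description}
\item[(i)] for a suitable ordering, $N_h$ has a superposition refutation without selection, of size polynomial in $h$, in which every conclusion is non-redundant when it is derived;
\item[(ii)] every regular SCL run refuting $N_h$ has $2^{\Omega(\sqrt h/\log h)}$ conflicts.
\end{description}
\end{theorem}

The construction starts from the pyramid $V=\{(a,b)\in\mathbb N^2\mid a+b\leq h\}$. The \emph{depth} of $(a,b)$ is $a+b$, and $(0,0)$ is the \emph{apex}. A vertex $(a,b)$ of depth less than $h$ has the \emph{predecessors} $(a+1,b)$ and $(a,b+1)$. A \emph{path} leads from a vertex to one of its predecessors, and so on. The \emph{pebbling constraints} say that the apex is false, that each vertex of depth $h$ is true, and that a vertex with two true predecessors is true.

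\begin{lemma}[Pebbling Oracle]\label{lem:oracle}
There is an oracle that consistently answers successive queries for the truth values of vertices, such that its answers violate no pebbling constraint as long as fewer than $h$ vertices have been queried.
\end{lemma}

Let $\ell\geq5$ be least with $2^\ell>4|V|\ell^5$. Then $\ell=O(\log h)$ and $2^\ell=h^{O(1)}$. Each vertex gets a \emph{block} of $\ell$ propositional atoms, so there are $n=\ell|V|$ atoms. A \emph{word} is an assignment to a block, viewed as a bit vector or as a set of $\ell$ literals. It is \emph{true} if it has an odd number of ones, and \emph{false} otherwise. For a consistent set $\alpha$ of literals, $\cl\alpha$ is the clause of their complements.

For each of the $2n$ literals $K$ we choose two bitwise complementary vectors in $\{0,1\}^\ell$, the \emph{$K$-codewords}, such that all $4n$ codewords have pairwise Hamming distance at least $5$. A greedy choice succeeds, since a ball of radius $4$ has at most $\ell^4$ elements and $4n\ell^4<2^\ell$. A word has \emph{label} $K$ if it is within distance $2$ of a $K$-codeword. A word without a label is \emph{plain}. At most $4n\ell^2<2^{\ell-4}$ vectors have a label, so:
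\begin{equation}\label{eq:plain}
\text{a plain word exists for any truth value and any three prescribed bits.}
\end{equation}

\begin{definition}[The Clause Set $N_h$]\label{def:Nh}
An assignment to all atoms is \emph{calm} if it makes $K$ false whenever the word of some block has label $K$. The set $N_h$ consists of the following \emph{pebbling clauses} (1)--(3) and \emph{guards} (4).
\begin{description}
\item[(1)] $\cl\alpha$ for each true word $\alpha$ at the apex.
\item[(2)] $\cl\alpha$ for each false word $\alpha$ at a vertex of depth $h$.
\item[(3)] $\cl{\alpha\cup\alpha'\cup\alpha''}$ for each false word $\alpha$ at a vertex of depth less than $h$ and all true words $\alpha',\alpha''$ at its two predecessors.
\item[(4)] Every clause $\cl\gamma$ that mentions at most three blocks and is true in all calm assignments.
\end{description}
\end{definition}

There are at most $|V|^3 3^{3\ell}=h^{O(1)}$ clauses, each with at most $3\ell$ literals. The guards are satisfiable and are not needed for unsatisfiability. Superposition is not hindered by them.

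\begin{lemma}[Short Non-Redundant Refutation]\label{lem:short}
Order the atoms block by block, with deeper vertices having larger blocks. Then $N_h$ has a refutation by at most $|V|2^{3\ell}$ Superposition Left inferences, each followed by the deletion of duplicates, in which no conclusion is redundant when it is derived.
\end{lemma}

For the rest of the section fix a regular run that refutes $N_h$. Cut it at the first occurrence of $\bot$, and let $m$ be its number of conflicts. We now regard clauses as sets.

\begin{lemma}[Conflict Analysis]\label{lem:analysis}
\begin{description}
\item[(i)] At each conflict the trail has the form $\Gamma,L$, where $L$ is propagated and no known clause is false in $\Gamma$.
\item[(ii)] The analysis of this conflict amounts to at least one and at most $n$ resolution steps. Their resolvents, which we call \emph{derived} in this conflict, are false in $\Gamma$ and do not contain the atom resolved upon. Each premise is an input clause or an earlier derived clause. The last resolvent is $\bot$ or the learned clause.
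\item[(iii)] Backtrack removes only the last literal of the trail.
\end{description}
\end{lemma}

The \emph{phase} of a Decide step is the set of conflicts that occur after this step and before its literal is removed. It is a non-empty interval of conflicts. The guards limit what can be derived during a phase.

\begin{lemma}[Blocking]\label{lem:block}
Let $C$ be derived in the phase of a decision $K$. Let $\gamma$ consist of $\ell-2$ literals of a $K$-codeword on some block. Then $\cl\gamma\not\subseteq C$.
\end{lemma}

The lower bound proceeds in two stages. A \emph{descent} through the run finds a clause whose whole history lies in a few phases. A \emph{walk} then follows this history back to an input clause. By Lem.~\ref{lem:block} the walk needs few oracle queries in each phase, whereas by Lem.~\ref{lem:oracle} it needs $h$ queries altogether. Both stages use one and the same execution of the oracle.

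\begin{definition}[Descent]\label{def:descent}
The descent visits states with status $\top$, beginning with the start state. It maintains a set $Q$ of literals, initially empty. To \emph{open} a block with one of its literals $L$ means to query its vertex and to add to $Q$ a plain word that has the answered truth value and contains $L$. Let $\mu$ be the number of conflicts that occur after the current state and before any literal of the current trail is removed. The descent depends on the next rule of the run.
\begin{description}
\item[(1)] \emph{Conflict.} Stop with the false clause.
\item[(2)] \emph{Propagate $L$.} If the block of $L$ has not been opened, open it with $\comp(L)$. If $L\in Q$, go to the next state. Otherwise stop with the reason of $L$.
\item[(3)] \emph{Decide $K$,} with a phase of $\mu'$ conflicts. If the block of $K$ has not been opened, open it with $K$ if $\mu'\leq\mu/2$, and with $\comp(K)$ otherwise. If $K\in Q$, go to the next state. Otherwise the phase is \emph{bypassed} and $K$ is its \emph{trigger}. There are then three cases.
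\begin{description}
\item[(3a)] If Backtrack removes this decision, go to the state after that step.
\item[(3b)] If Skip removes it, stop with the conflict clause of that moment.
\item[(3c)] If it is never removed, stop with $\bot$.
\end{description}
\end{description}
\end{definition}

\begin{lemma}[The Descent Is Short]\label{lem:descent}
The descent opens $q\leq\log_2m+1$ blocks and bypasses at most $q\ell$ phases. All triggers are false in $Q$. It stops with a clause $C_0$ that is false in $Q$. Either $C_0\in N_h$, or $C_0$ is derived in a conflict that lies, together with all earlier conflicts, in bypassed phases.
\end{lemma}

From now on, a block is \emph{outer} if the descent did not open it. Let $w=\lfloor2\ell\ln(mn)\rfloor+1$.

\begin{lemma}[Hitting Wide Clauses]\label{lem:wide}
One can choose a literal $\rho_v$ in each outer block $v$ such that every derived clause that mentions at least $w$ outer blocks contains some $\rho_v$.
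\end{lemma}

\begin{definition}[Walk]\label{def:walk}
The walk maintains a clause $C$, initially $C_0$, and a word for some of the blocks, called their \emph{plan}. A plan is \emph{tentative} or \emph{settled}. Initially the plans are the words in $Q$, and these are settled. The walk ends when $C$ is an input clause. Otherwise let $C$ be derived in a bypassed phase with trigger $K$, by resolving on an atom of block $v$.
\begin{description}
\item[(1)] If $v$ has no plan, give it the $K$-codeword that contains $\rho_v$, as a tentative plan.
\item[(2)] If the plan of $v$ is tentative and $C$ mentions exactly $\ell-2$ atoms of $v$, query $v$. If the plan has the wrong truth value, flip one atom that is not mentioned by $C$ and is not the atom of $\rho_v$. The plan is now settled.
\item[(3)] Replace $C$ by the premise whose resolved literal is false under the plan of $v$. Discard the plans of the outer blocks that this premise does not mention.
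\end{description}
\end{definition}

\begin{lemma}[The Walk Needs Few Queries]\label{lem:walk}
The walk is well defined and makes fewer than $w$ queries per bypassed phase. When it ends, the answers of the oracle violate a pebbling constraint.
\end{lemma}

Together these lemmas give $h\leq q\ell w=O(\ell^2\log^2(mn))$, which yields Thm.~\ref{thm:lower}. Combining the three theorems has the following consequence.

\begin{corollary}[Restarts Matter]\label{cor}
The set $N_h$ has a polynomial regular SCL refutation if Restart is added, and $N_h\cup N_T$ has one under the unchanged rules. For every ordering, a refutation of $N_h$ by model-driven steps has $2^{\Omega(\sqrt h/\log h)}$ steps.
\end{corollary}

\section{Conclusion}

The simulation of~\cite{BJW23} lifts to non-ground clauses, but it does not extend to all non-redundant superposition refutations. In terms of proof length, regular SCL(FOL) is therefore not a generalization of superposition. It becomes one, and is as strong as unrestricted resolution, if it can restart and use fresh terms. Two added clauses provide both, so no rule for learning intermediate clauses is needed.

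Several questions remain open. We do not know whether fresh symbols can be avoided in Thm.~\ref{thm:all} when Restart is available, and we have not treated equality. The lower bound uses the precedence of Conflict and the fact that a decision is removed only after the trail up to it has been refuted. It therefore does not apply to CDCL with non-chronological backjumping, nor to systems that may ignore conflicts~\cite{BHJ08}. It does not settle whether those systems need restarts.

\section*{Appendix}

\subsection*{Theorem~\ref{thm:lift} (Lifting the Model-Driven Simulation)}
\begin{proof}
Let step $i$ use the atom $B_i$ and the closures $C_i\cdot\sigma_i$ and $D_i\cdot\tau_i$. Put $I_i=I(N\cup\{R_1,\dots,R_{i-1}\})$. The ground instance of $R_i$ obtained in step $i$ is false in $I_i$ and has only atoms below $B_i$. If $R_i\neq\bot$, let $W_i$ be a ground instance of $R_i$ that is false in $I_i$ and whose maximal atom $A_i$ is as small as possible. Then $A_i\prec B_i$.

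The models $I_i$ and $I_{i+1}$ agree below $A_i$. Indeed, at the least atom of disagreement an instance of $R_i$ would produce an atom that is not in $I_i$. This instance is false in $I_i$, so its maximal atom is not below $A_i$. Consequently an instance with all atoms below $A_i$ that is false in $I_{i+1}$ is also false in $I_i$. Neither $R_i$ nor the older clauses have such an instance. Hence $A_i\preceq B_{i+1}$ if $i<s$.

Let $X$ be the set of atoms of all $C_i\sigma_i$, $D_i\tau_i$ and $W_i$. Then $|X|\leq3s\lambda$, and each atom of $X$ is an instance of an atom of $N$. We maintain the following invariant. Before step $i$, the trail consists of decisions on an initial segment of $X$, in increasing order, all below $B_i$ and all with their values in $I_i$.

Extend the trail in this way to all atoms of $X$ below $B_i$. By the minimality of $B_i$, no clause instance is false in the resulting trail, so these steps are regular. Propagate $B_i$ from $D_i\cdot\tau_i$. Its reason is the clause $D'$ of Def.~\ref{def:md}. Apply Conflict to $C_i\cdot\sigma_i$, and perform the inferences of step $i$ by Resolve and Factorize. This yields $R_i$.

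If $R_i\neq\bot$, Skip back to the maximal atom of its ground instance. That atom occurs only once, so Backtrack applies. The prefix ending at $A_i$ falsifies $W_i$, and no shorter prefix falsifies an instance of $R_i$. The new trail therefore consists of the atoms of $X$ below $A_i$, which restores the invariant. Each step costs $O(|X|)$ rule applications besides Resolve and Factorize.\qed
\end{proof}

\subsection*{Theorem~\ref{thm:all} (SCL-RES Simulates Resolution)}
\begin{proof}
We show that the following holds between rounds.
\begin{description}
\item[(i)] The trail is empty, and every non-tautological clause of $\pi$ that has been passed is subsumed by a known clause.
\item[(ii)] Before round $j$ of variant (b), the known clauses that contain $T$ are $\neg T(x)\lor T(g(x))$ and $T(g^i(e))$ for $0\leq i<j$. In both variants, all other known clauses are over the signature of $N$ and have at most $\lambda$ literals.
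\end{description}
Input clauses preserve (i). So do clauses subsumed by earlier ones, because a tautology subsumes only tautologies. Consider a resolution step for which a round is performed. Its resolvent $R$ is not a tautology and is not subsumed by a known clause.

The two premises subsume $R\lor A$ and $R\lor\neg A$, respectively. If $A$ or $\neg A$ occurred in $R$, one premise would subsume $R$. This premise would not be a tautology, so by (i) a known clause would subsume $R$. Hence the atom $A$ does not occur in $R$. Thus neither premise is a tautology, and there are known clauses $E_1$ and $E_2$ that subsume $R\lor A$ and $R\lor\neg A$.

The maximal subterms of $(R\lor A)\theta$ headed by a symbol outside $N$ are the terms $x\theta$. Replacing each $x\theta$ by $x$ undoes $\theta$. So $R\theta$ is not a tautology and does not contain the atom $A\theta$. The same replacement shows:
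\begin{quote}
$(*)$\quad If $E$ is over the signature of $N$ and all literals of some ground instance $E\tau$ occur in $R\theta$, then $E$ subsumes $R$.
\end{quote}

We now check the five steps of Def.~\ref{def:res}. Step (1) enables no conflict, by (ii). Step (2) is possible because every atom of $R$ is an instance of an atom of $N$. It enables no conflict, by $(*)$. It follows that the instance of $E_1$ inside $(R\lor A)\theta$ contains $A\theta$, so $A\theta$ can be propagated. Then an instance of $E_2$ is false, and step (3) can be completed. The conflict instance contains $\neg A\theta$, and its other literals occur in $R\theta$.

After the first factorizations of step (4), $\neg A\theta$ occurs once. Resolve and the remaining factorizations give a closure $E\cdot\tau$ such that $E\tau$ has no duplicates and is contained in $R\theta$. So $E$ has at most $\lambda$ literals, and it subsumes $R$ by $(*)$. If $E\neq\bot$, every literal of $E\tau$ is the complement of a decision, and Backtrack applies after some Skip steps. No known clause is false in the resulting trail. In variant (b), this trail still begins with $\neg T(g^j(e))$, since $E$ does not contain $T$.

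In variant (b), step (5) propagates from the known unit $T(g^{j-1}(e))$. The instance of $\neg T(x)\lor T(g(x))$ with $x\mapsto g^{j-1}(e)$ is then false. Resolve gives $T(g^j(e))$, and Backtrack learns this unit and empties the trail. Thus (i) and (ii) are restored in both variants.

A round has $O(\lambda)$ rule applications, with one conflict in variant (a) and at most two in variant (b). No known clause subsumes $\bot$. So if $\pi$ contains $\bot$, the run must stop in step (4).\qed
\end{proof}

\subsection*{Lemma~\ref{lem:oracle} (Pebbling Oracle)}
\begin{proof}
The oracle maintains the set $B$ of vertices answered true and a path $p$ from the apex, initially the apex alone. The invariant is that $p$ extends to a path that reaches depth $h$ and avoids $B$. A queried vertex $v$ on $p$ is false. A vertex $v$ not on $p$ is true if the invariant holds for $B\cup\{v\}$. In the remaining case, every extension that avoids $B$ and reaches depth $h$ passes through $v$. The oracle then extends $p$ along one of them up to $v$ and answers false.

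All false vertices lie on $p$, and no true vertex does. So the answers are consistent and the apex is not true. By the invariant, no false vertex has two true predecessors. It remains to show that $p$ has at most $|B|$ edges, for then no vertex of depth $h$ is false after fewer than $h$ queries.

Associate with an edge of $p$ from $(a,b)$ to $(a+1,b)$ the ray $(a,b+1),(a,b+2),\dots$ down to depth $h$, and symmetrically for the other direction. All later vertices of $p$, and their rays, have first coordinate greater than $a$. Hence the rays are pairwise disjoint. Suppose the edge was added while answering $v$. Then $p$ up to $(a,b)$, followed by the ray, is an extension of the old path that avoids $v$. So it meets $B$, and it does so on the ray. Thus each ray contains a vertex of $B$.\qed
\end{proof}

\subsection*{Lemma~\ref{lem:short} (Short Non-Redundant Refutation)}
\begin{proof}
We process the vertices $v$ in decreasing order of their blocks and obtain $\cl\alpha$ for every false word $\alpha$ at $v$. At depth $h$ these are input clauses. Otherwise let $u,u'$ be the predecessors of $v$, with $u$ the smaller, and let $x_1\prec\dots\prec x_{2\ell}$ be their atoms. For $i=2\ell-1,\dots,0$, consider each assignment $\gamma$ to $x_1,\dots,x_i$ that does not contain a false word at $u$. We derive $\cl{\alpha\cup\gamma}$ unless it is a guard, in which case it is already present.

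Let $\gamma'$ be one of the two extensions of $\gamma$ to $x_{i+1}$. If $\gamma'$ completes a false word $\alpha'$ at $u$ or $u'$, then $\cl{\alpha'}$ is present. Otherwise $\cl{\alpha\cup\gamma'}$ is present, as a clause of type (3) or from the previous value of $i$. The first case holds for at most one extension. The atom $x_{i+1}$ is strictly maximal in both clauses, and their resolvent is $\cl{\alpha\cup\gamma}$ up to duplicates.

At the end, $\cl\alpha$ is present for all words $\alpha$ at the apex. Resolving its atoms in decreasing order yields $\cl\gamma$ for all assignments $\gamma$ to initial segments of its block, and finally $\bot$. Again guards are not derived a second time. There are at most $|V|2^{3\ell}$ inferences in total.

Let $R\neq\bot$ be a conclusion and $x$ its largest atom. Every clause $\preceq R$ has only atoms $\preceq x$, whether or not the duplicates of $R$ have been deleted. So it suffices to falsify $R$ and satisfy all present clauses whose atoms are $\preceq x$. Since $R$ is not a guard, some calm assignment $J$ falsifies it. If $R=\cl\gamma$ belongs to the final stage, $J$ already suffices. The only clauses to be considered are then guards and clauses $\cl{\gamma'}$ with $\gamma'\neq\gamma$ on the same atoms.

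Now let $R=\cl{\alpha\cup\gamma}$ belong to vertex $v$, and fix a path from the apex to $v$. Keep $J$ on the at most three blocks mentioned by $R$. Give every other block a plain word, false on the path and true elsewhere. By~\eqref{eq:plain} we can do so without changing the at most three atoms that occur in labels of the kept blocks. The new assignment is calm, so it satisfies all guards. It satisfies the clauses of type (1) because the apex is false.

Every other present clause is an input clause of type (2) or (3), or was derived, for some vertex $v'$ and false word $\alpha'$ at $v'$. It contains $\cl{\alpha'}$. Suppose it is falsified and has only atoms $\preceq x$. Then $v'$ is false and its whole block is $\preceq x$. A block that $R$ mentions only in part has an atom above $x$, and $u$ is true if $R$ mentions all of it. Hence $v'$ lies on the path.

If $v'\neq v$, then $v'$ has not been processed yet, so the clause is of type (3). It is satisfied because $v'$ has a false predecessor. If $v'=v$, then $\alpha'=\alpha$, and the clause is $\cl{\alpha\cup\gamma'}$ with $\gamma'\neq\gamma$ and $|\gamma'|\geq|\gamma|$. It is satisfied if $|\gamma'|=|\gamma|$, and it has an atom above $x$ otherwise. Both cases are contradictory, so $R$ is not redundant. Finally, $\bot$ is not redundant when it is first derived.\qed
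\end{proof}

\subsection*{Lemma~\ref{lem:analysis} (Conflict Analysis)}
\begin{proof}
(i) We use induction on the conflicts. Conflict does not apply in the start state or after Decide. After Backtrack, the trail is a proper prefix of the trail of the previous conflict. It falsifies no old clause by induction, and it does not falsify the new clause by the definition of the rule. So a conflict directly follows a Propagate step. By the precedence of Conflict, no known clause was false before that step.

(ii) By (i) the conflict clause contains $\comp(L)$, so $L$ must be resolved upon. On sets, Factorize changes nothing. The Resolve steps on one trail literal continue until all copies of its complement are gone, so together they form one resolution step. Its resolvent is false in the part of the trail before this literal. One premise is the conflict clause or the previous resolvent. The other is a reason, which as a set is a known clause. The trail has at most $n$ literals.

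(iii) The learned clause is ground, is false in the trail, and contains the complement of its last literal.\qed
\end{proof}

\subsection*{Lemma~\ref{lem:block} (Blocking)}
\begin{proof}
Let $\Gamma,L$ be the trail of the conflict in which $C$ is derived. Since $L$ is propagated, the decision $K$ lies in $\Gamma$. If $\cl\gamma\subseteq C$, then $\gamma\subseteq\Gamma$, because $C$ is false in $\Gamma$. Every word that extends $\gamma$ has label $K$, so no calm assignment contains $\gamma\cup\{K\}$. Thus $\cl{\gamma\cup\{K\}}$ is a guard that is false in $\Gamma$. This contradicts Lem.~\ref{lem:analysis}(i).\qed
\end{proof}

\subsection*{Lemma~\ref{lem:descent} (The Descent Is Short)}
\begin{proof}
Opening a block is possible by~\eqref{eq:plain}. In case (3a) the trail is the same as before the decision, by Lem.~\ref{lem:analysis}(iii). Induction therefore shows that, at each visited state, the trail is contained in $Q$ and extends all previously visited trails, and that all earlier conflicts lie in bypassed phases. The descent moves forward in a finite run, so it stops.

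In cases (1) and (2) the final clause is known and false in $Q$. It is an input clause or was learned from an earlier conflict. In case (3b) it is derived in the last conflict of the bypassed phase. It is false in the trail after the Skip step, which is the trail of the current state and hence contained in $Q$. In case (3c) it is $\bot$, again derived in the last conflict of the bypassed phase. This proves the claims on $C_0$.

At every visited state $1\leq\mu\leq m$. A move in case (2) does not increase $\mu$. Moving past a decision $K\in Q$ replaces $\mu$ by $\mu'\leq\mu$, and case (3a) replaces it by $\mu-\mu'$. Hence every step that opens a block either stops the descent or at least halves $\mu$. So $q\leq\log_2m+1$.

Triggers are false in $Q$ by construction. After case (3a), the learned clause is false in the current trail extended by $K$. All later visited trails extend the current one, so deciding $K$ again at a visited state would enable Conflict. The triggers are therefore distinct, and there are at most $|Q|=q\ell$ of them.\qed
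\end{proof}

\subsection*{Lemma~\ref{lem:wide} (Hitting Wide Clauses)}
\begin{proof}
Choose the $\rho_v$ independently, each uniformly among the $2\ell$ literals of its block. A clause that mentions at least $w$ outer blocks contains none of them with probability at most $(1-\frac1{2\ell})^w\leq e^{-w/(2\ell)}<\frac1{mn}$. There are at most $mn$ derived clauses.\qed
\end{proof}

\subsection*{Lemma~\ref{lem:walk} (The Walk Needs Few Queries)}
\begin{proof}
Each step moves to an input clause or to an earlier derived clause. So the walk ends, and by Lem.~\ref{lem:descent} every derived clause it visits belongs to a bypassed phase. Step (1) is possible because the two $K$-codewords are complementary. Step (2) is possible because two atoms of $v$ are not mentioned by $C$. The following invariants hold between steps.
\begin{description}
\item[(i)] The blocks with a plan are those of $Q$ and those mentioned by $C$. The plans contain $Q$ and falsify $C$.
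\item[(ii)] The plan of an outer block $v$ contains $\rho_v$, and its label is a trigger.
\item[(iii)] A tentative plan is a codeword, and $C$ mentions at most $\ell-2$ atoms of its block.
\item[(iv)] A settled plan has the truth value that the oracle answered for its vertex.
\end{description}
They hold initially. Invariant (i) is preserved because a flip does not affect $C$, and because the chosen premise consists of literals of $C$ and of the false resolved literal. Invariant (ii) is preserved because a plan is flipped at most once, which keeps its label, and never at $\rho_v$. For (iii), the premise gains at most one atom, which lies in block $v$. If the plan of $v$ is still tentative after step (2), then $C$ mentions at most $\ell-3$ of its atoms. Invariant (iv) holds by step (2).

By (i) and (ii), $C$ contains no $\rho_v$. So by Lem.~\ref{lem:wide}, each derived clause on the walk mentions fewer than $w$ outer blocks.

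Phases are intervals of conflicts, so the walk visits each bypassed phase in one contiguous stretch. Consider the stretch with trigger $K$, and a query of $v$ made during it. At that moment $C$ contains $\cl\gamma$ for $\ell-2$ literals $\gamma$ of the tentative plan of $v$. By Lem.~\ref{lem:block}, this plan is not a $K$-codeword. It was therefore created before the stretch began. By (i), it is one of the fewer than $w$ plans of outer blocks mentioned by the first clause of the stretch. Each plan is settled at most once, so the stretch makes fewer than $w$ queries.

Let $E$ be the input clause at which the walk ends. Complete the plans to a total assignment by using plain words for all other blocks. The words in $Q$ are plain, the labels of the other plans are triggers, and triggers are false in $Q$. So this assignment is calm. It falsifies $E$, and hence $E$ is not a guard but a pebbling clause. Then $E$ mentions all atoms of its blocks, and their plans are settled by (iii). By (iv), the answers of the oracle violate the pebbling constraint that $E$ encodes.\qed
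\end{proof}

\subsection*{Theorem~\ref{thm:lower} (Exponential Separation)}
\begin{proof}
Part (i) is Lem.~\ref{lem:short}. For (ii), the descent makes $q$ queries and the walk makes at most $q\ell(w-1)$. By Lem.~\ref{lem:oracle} and Lem.~\ref{lem:walk},
\[h\;\leq\;q\ell w\;\leq\;\ell\,(\log_2m+1)\,(2\ell\ln(mn)+1).\]
Hence $\log(mn)=\Omega(\sqrt h/\ell)$. Since $\ell$ and $\log n$ are $O(\log h)$, we obtain $\log m=\Omega(\sqrt h/\log h)$.\qed
\end{proof}

\subsection*{Corollary~\ref{cor} (Restarts Matter)}
\begin{proof}
For the first statement, apply Thm.~\ref{thm:all} to the refutation of Lem.~\ref{lem:short}. It is ground, so variant (a) uses no fresh constants. For the second, a refutation by $s$ model-driven steps gives a regular SCL refutation with $s$ conflicts by Thm.~\ref{thm:lift}, and Thm.~\ref{thm:lower}(ii) applies.\qed
\end{proof}

\end{document}
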